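# A short construction of the Besov functional calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batty, Gomilko and Tomilov proved that a densely defined operator $A$ has a bounded functional calculus for the analytic Besov algebra $\mathcal B$ exactly when it satisfies the Gomilko–Shi–Feng resolvent condition, and that this calculus is unique. We give a short proof of this theorem and of the accompanying compatibility, convergence and spectral statements. The calculus is obtained as the strong limit of the Riesz–Dunford calculi of the bounded operators $(A+\varepsilon)(1+\varepsilon A)^{-1}$. The key fact is that composition with $(z+\varepsilon)/(1+\varepsilon z)$ is a contraction on $\mathcal B$, by a change of variables.

## 1. The theorem

For $f$ holomorphic on $\mathbb C_+=\{\operatorname{Re}z>0\}$, put
$$
m_f(\alpha)=\sup_{\beta\in\mathbb R}|f'(\alpha+i\beta)|,\qquad \|f\|_0=\int_0^\infty m_f(\alpha)\,d\alpha .
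$$
The *analytic Besov algebra* is $\mathcal B=\{f:\|f\|_0<\infty\}$, with norm $\|f\|_{\mathcal B}=\|f\|_\infty+\|f\|_0$. We write
$$
f(\infty)=\lim_{\operatorname{Re}z\to\infty}f(z),\qquad 
\mathcal B_{00}=\{g\in\mathcal B:\ g(z)\to0\text{ as }|z|\to\infty\}.
$$
For $\lambda\in\mathbb C_+$ let $r_\lambda(z)=(\lambda+z)^{-1}$, and let $r=r_1$.

Throughout, $A$ is a closed, densely defined operator on a complex Banach space $X\ne\{0\}$, with $\sigma(A)\subset\overline{\mathbb C}_+$. Put
$$
R=(1+A)^{-1},\qquad A_\varepsilon=(A+\varepsilon)(1+\varepsilon A)^{-1}\quad(0<\varepsilon<1).
$$
Let $\tilde\sigma(A)$ be $\sigma(A)$ if $A$ is bounded, and $\sigma(A)\cup\{\infty\}$ otherwise.

A *$\mathcal B$-calculus* for $A$ is a bounded algebra homomorphism $\Phi:\mathcal B\to L(X)$ with $\Phi(r_\lambda)=(\lambda+A)^{-1}$ for all $\lambda\in\mathbb C_+$. The *Gomilko–Shi–Feng condition* is that, for some $\gamma<\infty$,
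$$
\frac{2\alpha}{\pi}\int_{\mathbb R}\big|\langle(\alpha+i\beta+A)^{-2}x,x^*\rangle\big|\,d\beta\le\gamma\|x\|\|x^*\|
\qquad(\alpha>0,\ x\in X,\ x^*\in X^*).\tag{GSF}
$$
We take $\gamma$ to be the least such constant. By the closed graph theorem, (GSF) holds as soon as its left side is bounded in $\alpha$ for each pair $x,x^*$.

**Theorem A.** *The operator $A$ has a $\mathcal B$-calculus if and only if* (GSF) *holds. In particular, it has one if $-A$ generates a bounded $C_0$-semigroup on a Hilbert space, or a bounded holomorphic $C_0$-semigroup on a Banach space. The calculus $f\mapsto f(A)$ is unique, and for all $f\in\mathcal B$, $x\in X$, $x^*\in X^*$,*
$$
\langle f(A)x,x^*\rangle=f(\infty)\langle x,x^*\rangle-\frac2\pi\int_0^\infty\!\alpha\int_{\mathbb R}\langle(\alpha-i\beta+A)^{-2}x,x^*\rangle f'(\alpha+i\beta)\,d\beta\,d\alpha,\tag{1}
$$
$$
\|f(A)\|\le|f(\infty)|+\gamma\|f\|_0\le\gamma\|f\|_{\mathcal B},\tag{2}
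$$
$$
f(A)x=\lim_{\varepsilon\to0}f(A_\varepsilon)x .\tag{3}
$$
*Here $f(A_\varepsilon)$ is defined by the Riesz–Dunford calculus of the bounded operator $A_\varepsilon$.*

Say that $f_n\to f$ *tamely* if $(f_n)$ is bounded in $\mathcal B$, $f_n\to f$ pointwise on $\mathbb C_+$, and
$$
\lim_{\delta\to0}\ \sup_n\int_0^\delta\sup_{|\beta|\le N}|f_n'(\alpha+i\beta)|\,d\alpha=0\qquad\text{for every }N>0.\tag{4}
$$

**Theorem B.** *Assume* (GSF).

1. *(Convergence Lemma.) If $f_n\to f$ tamely, then $f\in\mathcal B$ and $f_n(A)\to f(A)$ strongly. Moreover, $(f_ng)(A)\to(fg)(A)$ in norm for every $g\in\mathcal B_{00}$.*
2. *The operator $-A$ generates a bounded $C_0$-semigroup, and the $\mathcal B$-calculus strictly extends its Hille–Phillips calculus.*
3. *The $\mathcal B$-calculus agrees with the half-plane and sectorial holomorphic calculi whenever both are defined.*
4. *For every $f\in\mathcal B$, $f(\sigma(A))\subset\sigma(f(A))$. The corresponding inclusions hold for the point and approximate point spectra of $A$ and $A^*$. If the semigroup is bounded holomorphic, or if $f\in\mathcal B_{00}$, then $\sigma(f(A))=f(\tilde\sigma(A))$.*

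## 2. Earlier proofs, and what is new

Apart from (3), these results are due to Batty, Gomilko and Tomilov, who built on work of Peller, White, Vitse and Haase; see [3] for the history. They comprise the fundamental theorem [2, Theorem 1.1], first proved in [1], the necessity and uniqueness theorems [2, Theorems 6.1, 6.2], and the spectral mapping theorem [2, Theorem 7.3]. That (GSF) implies generation is due to Gomilko [8] and to Shi and Feng [10].

The existing constructions define $f(A)$ by (1). They must then show that this double integral is multiplicative in $f$ and, on a general Banach space, that it maps $X$ into $X$ rather than $X^{**}$.

* The original proof [1] starts from the Hille–Phillips calculus. It passes to entire functions of exponential type by a weak approximation argument, and shows by Arveson's spectral theory that these are dense in $\mathcal B$. The uniqueness proof in [2] also uses this density theorem, together with the generation theorem of [8, 10].
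* Batty, Gomilko, Kobos and Tomilov [4] give a more direct proof, which also covers commuting tuples. They establish a reproducing formula for all Besov functions and use it, with shifts of the variables, to prove the two properties above and uniqueness.
* Gomilko and Tomilov [5, §3] give another simplified construction on Hilbert space, and note that it can be adapted to (GSF).

The last two are the simplest proofs that I know of.

**What is new** is the construction by (3), which rests on Lemma 1 below. With this definition, multiplicativity and the property $f(A)X\subset X$ are inherited from the Riesz–Dunford calculus. The integral in (1) has to be evaluated only for $f=r_\lambda$. The same approximation gives uniqueness, compatibility, and the density of rational functions in $\mathcal B_{00}$.

The construction from (GSF) uses no Fourier analysis, semigroup, bidual or reproducing formula for general Besov functions. The reproducing formula and the generation theorem come out as corollaries.

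Several ideas are borrowed. Approximating $A$ by bounded operators is Yosida's method, and the operators $A_\varepsilon$ are standard in the theory of sectorial operators [9, §2.1]. Lemma 2 is [2, Lemma 8.1], and the necessity argument is also that of [2]; both are proved here in full, in condensed form. The use of characters for spectral mapping is classical and appears in [1]. Beyond textbook analysis, the only result we quote is the Riesz–Dunford calculus, stated in Section 4.

## 3. Approximation in $\mathcal B$

### Elementary facts

Let $f\in\mathcal B$. Integrating $f'$ along horizontal lines shows that $f$ extends continuously to $\overline{\mathbb C}_+$ and has a limit at $+\infty$ on each such line. These limits agree because $\liminf_{\alpha\to\infty}m_f(\alpha)=0$. Thus $f(\infty)$ exists and $\|f\|_\infty\le|f(\infty)|+\|f\|_0$.

Cauchy's estimate gives $|f'(z)|\le\|f\|_\infty/\operatorname{Re}z$. By the maximum principle for bounded functions on a half-plane, $m_f$ is therefore non-increasing.

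By Vitali's theorem and Fatou's lemma, a pointwise limit $f$ of a bounded sequence $(f_n)$ in $\mathcal B$ lies in $\mathcal B$, with $\|f\|_{\mathcal B}\le\liminf\|f_n\|_{\mathcal B}$. Hence $\mathcal B$ is complete, and by the product rule it is a Banach algebra with closed ideal $\mathcal B_{00}$. We have $\|r_\lambda\|_0=\|r_\lambda\|_\infty=1/\operatorname{Re}\lambda$, and $\lambda\mapsto r_\lambda$ is continuous into $\mathcal B$ by the resolvent identity.

Let $\mathcal H$ be the algebra of functions holomorphic near $\overline{\mathbb C}_+\cup\{\infty\}$ in the Riemann sphere. If $h\in\mathcal H$, then $h(-\lambda)$ is holomorphic on and outside some circle $\Gamma\subset\mathbb C_+$. Cauchy's formula gives
$$
h=h(\infty)-\frac1{2\pi i}\oint_\Gamma h(-\lambda)\,r_\lambda\,d\lambda .\tag{5}
$$
The integral converges in $\mathcal B$, so $\mathcal H\subset\mathcal B$.

### The approximants

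For $0<\varepsilon<1$ put
$$
\varphi_\varepsilon(z)=\frac{z+\varepsilon}{1+\varepsilon z}=\frac1\varepsilon-\frac{1-\varepsilon^2}{\varepsilon(1+\varepsilon z)},\qquad f_\varepsilon=f\circ\varphi_\varepsilon .
$$

**Lemma 1.** *If $f\in\mathcal B$, then $f_\varepsilon\in\mathcal H$ and*
$$
\|f_\varepsilon\|_{\mathcal B}\le\|f\|_{\mathcal B},\qquad
\int_0^a m_{f_\varepsilon}\le\int_0^a m_f,\qquad
\int_b^\infty m_{f_\varepsilon}\le\int_{\varphi_\varepsilon(b)}^\infty m_f\qquad(a,b\ge0).
$$
*In particular, $f_\varepsilon\to f$ tamely along every sequence $\varepsilon\to0$.*

*Proof.* If $\operatorname{Re}z=\alpha\ge0$, then $|1+\varepsilon z|\ge1+\varepsilon\alpha$. Therefore
$$
\operatorname{Re}\varphi_\varepsilon(z)\ge\varphi_\varepsilon(\alpha)\ge\varepsilon,\qquad
|\varphi_\varepsilon'(z)|=\frac{1-\varepsilon^2}{|1+\varepsilon z|^2}\le\varphi_\varepsilon'(\alpha)\le1 .
$$
Since also $\varphi_\varepsilon(\infty)=1/\varepsilon$, we have $f_\varepsilon\in\mathcal H$. Since $m_f$ is non-increasing,
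$$
m_{f_\varepsilon}(\alpha)\le m_f(\varphi_\varepsilon(\alpha))\,\varphi_\varepsilon'(\alpha).
$$
So $\int_I m_{f_\varepsilon}\le\int_{\varphi_\varepsilon(I)}m_f$ for every interval $I\subset(0,\infty)$. This gives the first and third inequalities. It also gives the second, because $\varphi_\varepsilon((0,a))$ has length at most $a$ and $m_f$ is non-increasing. ∎

**Lemma 2.** *If $f_n\to f$ tamely and $g\in\mathcal B_{00}$, then $f_ng\to fg$ in $\mathcal B$.*

*Proof.* We know that $f\in\mathcal B$, so after subtracting $f$ we may assume $f=0$. Then $f_n\to0$ and $f_n'\to0$ locally uniformly. Let $K=\sup_n\|f_n\|_{\mathcal B}$. As $(f_ng)(\infty)=0$, it suffices to show that $\|f_ng\|_0\to0$. For every $N>0$, the product rule gives
$$
\begin{aligned}
\|f_ng\|_0\le{}&\int_0^\infty\sup_\beta|(f_ng')(\alpha+i\beta)|\,d\alpha\\
&+\|g\|_\infty\int_0^N\sup_{|\beta|\le N}|f_n'(\alpha+i\beta)|\,d\alpha
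+K\sup_{|z|\ge N}|g(z)| .
\end{aligned}
$$
The first integrand is at most $Km_g(\alpha)$. It tends to $0$ for each $\alpha$, because $g'(\alpha+i\beta)\to0$ as $|\beta|\to\infty$ by Cauchy's estimate. So the first term tends to $0$. The second term tends to $0$ by (4) and locally uniform convergence. The third is arbitrarily small for large $N$. ∎

**Corollary 3** (cf. [2, Theorem 4.4]). *The functions $r_\lambda$, $\lambda\in\mathbb C_+$, span a dense subspace of $\mathcal B_{00}$.*

*Proof.* Let $g\in\mathcal B_{00}$. By (5), $g_\varepsilon r_n$ lies in the closed span. By Lemmas 1 and 2, so does $gr_n$. Finally $nr_n\to1$ tamely, since $\|nr_n\|_{\mathcal B}=2$ and $|nr_n'|\le1$. Hence $nr_ng\to g$ in $\mathcal B$. ∎

## 4. Proof of Theorem A

For $h\in\mathcal H$, define $h(A)$ by replacing $r_\lambda$ with $(\lambda+A)^{-1}$ in (5). This is the classical Riesz–Dunford calculus of a closed operator [7, §VII.9], that is, the holomorphic calculus of the bounded operator $R$ after a change of variable. It is a unital homomorphism $\mathcal H\to L(X)$ with $r_\lambda(A)=(\lambda+A)^{-1}$ and $\sigma(h(A))=h(\tilde\sigma(A))$, and it respects composition. In particular, $A_\varepsilon=\varphi_\varepsilon(A)$ has spectrum in $\mathbb C_+$, and $f_\varepsilon(A)=f(A_\varepsilon)$.

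### Existence

Assume (GSF). For unit vectors $x,x^*$, let $u(z)=\langle(z+A)^{-1}x,x^*\rangle$, and let $J(f)$ be the right side of (1). Directly from (GSF),
$$
|J(f)|\le|f(\infty)|+\gamma\|f\|_0\qquad(f\in\mathcal B).\tag{6}
$$

**Step 1: a resolvent bound.** We claim that
$$
\|(z+A)^{-1}\|\le C/\operatorname{Re}z\qquad(z\in\mathbb C_+).\tag{7}
$$
This is immediate if $-A$ is known to generate a bounded semigroup. In general, average $u'$ over the disc with centre $z$ and radius $\rho=\frac12\operatorname{Re}z$. By (GSF),
$$
|u'(z)|\le\frac1{\pi\rho^2}\int_\rho^{3\rho}\frac{\pi\gamma}{2\alpha}\,d\alpha\le\frac{4\gamma}{(\operatorname{Re}z)^2}.
$$
Thus the derivative of the resolvent has norm at most $4\gamma/(\operatorname{Re}z)^2$. So $(z+t+A)^{-1}$ has a norm limit $L$ as $t\to+\infty$, and $\|(z+A)^{-1}-L\|\le4\gamma/\operatorname{Re}z$. Moreover,
$$
(z+A)^{-1}L=\lim_{t\to\infty}t^{-1}\big[(z+A)^{-1}-(z+t+A)^{-1}\big]=0 .
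$$
Hence $L=0$, which proves (7).

**Step 2: formula (1) holds on $\mathcal H$.** It is trivial for constants. By (5) and (6), it then suffices to check it for $r_\lambda$. By (7), $u'$ is bounded on each half-plane $\operatorname{Re}z\ge\alpha>0$. Cauchy's formula for the derivative of $u'$ on that half-plane gives
$$
\begin{aligned}
J(r_\lambda)&=-\frac2\pi\int_0^\infty\alpha\int_{\mathbb R}\frac{u'(\alpha-i\beta)}{(\lambda+\alpha+i\beta)^2}\,d\beta\,d\alpha\\
&=4\int_0^\infty\alpha\,u''(\lambda+2\alpha)\,d\alpha=u(\lambda).
\end{aligned}
$$
The last equality is integration by parts, since $u(\lambda+t)$ and $tu'(\lambda+t)$ tend to $0$ by (7). It now follows from (6) that
$$
\|h(A)\|\le(1+\gamma)\|h\|_{\mathcal B}\qquad(h\in\mathcal H).\tag{8}
$$

**Step 3: the limit (3) exists and is a homomorphism.** Let $f\in\mathcal B$. By (8) and Lemma 1, the operators $f_\varepsilon(A)$ are uniformly bounded. By Lemmas 1 and 2, $f_\varepsilon r\to fr$ in $\mathcal B$. Hence, by (8), $f_\varepsilon(A)R=(f_\varepsilon r)(A)$ converges in norm. Since $R$ has dense range, $f_\varepsilon(A)$ converges strongly to an operator $\Phi(f)\in L(X)$.

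Each map $f\mapsto f_\varepsilon(A)$ is a unital homomorphism, and products pass to uniformly bounded strong limits. So $\Phi$ is a bounded unital homomorphism.

**Step 4: the limit satisfies (1) and (2).** By Step 2, $\langle\Phi(f)x,x^*\rangle=\lim J(f_\varepsilon)$. We have $f_\varepsilon(\infty)=f(1/\varepsilon)\to f(\infty)$. On a strip $0<a\le\alpha\le b<\infty$, the kernel in (1) is integrable and $f_\varepsilon'\to f'$ pointwise and boundedly. Dominated convergence on the strip, and Lemma 1 off it, give
$$
\limsup_{\varepsilon\to0}|J(f_\varepsilon)-J(f)|\le2\gamma\Big(\int_0^a m_f+\int_b^\infty m_f\Big).
$$
Letting $a\to0$ and $b\to\infty$ proves (1) for $\Phi(f)$. By Step 2, $\Phi$ therefore extends the Riesz–Dunford calculus. So it is a $\mathcal B$-calculus, and we may write $f(A)=\Phi(f)$.

The first inequality in (2) is (6). It gives $\|n(n+A)^{-1}\|\le\gamma$. Since $n(n+A)^{-1}x=x-(n+A)^{-1}Ax\to x$ for $x\in D(A)$, we have $\gamma\ge1$. This gives the second inequality.

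### Uniqueness

By Corollary 3, any two $\mathcal B$-calculi $\Phi,\Psi$ agree on $\mathcal B_{00}$. Thus, for $f\in\mathcal B$,
$$
\Psi(f)R=\Psi(fr)=\Phi(fr)=\Phi(f)R .
$$
Since $R$ has dense range, $\Psi=\Phi$.

### Necessity

Let $\Psi$ be a $\mathcal B$-calculus. Fix $\alpha,N>0$ and unit vectors $x,x^*$. Choose a measurable $\eta$ with $|\eta|=1$ and $\eta(\beta)\langle(\alpha+i\beta+A)^{-2}x,x^*\rangle\ge0$. Form the $\mathcal B$-valued Bochner integral
$$
G=\int_{-N}^N\eta(\beta)\,r_{\alpha+i\beta}^2\,d\beta .
$$
Then $G(\infty)=0$ and
$$
|G'(z)|\le2\int_{\mathbb R}\frac{d\beta}{|z+\alpha+i\beta|^3}=\frac4{(\operatorname{Re}z+\alpha)^2},
$$
so $\|G\|_{\mathcal B}\le8/\alpha$. Hence
$$
\int_{-N}^N\big|\langle(\alpha+i\beta+A)^{-2}x,x^*\rangle\big|\,d\beta=\langle\Psi(G)x,x^*\rangle\le\frac{8\|\Psi\|}\alpha .
$$
Letting $N\to\infty$ gives (GSF).

### The two classes of generators

If $-A$ generates a $C_0$-semigroup bounded by $K$ on a Hilbert space, Plancherel's theorem gives
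$$
\int_{\mathbb R}\|(\alpha+i\beta+A)^{-1}x\|^2\,d\beta=2\pi\int_0^\infty e^{-2\alpha t}\|e^{-tA}x\|^2\,dt\le\frac{\pi K^2}\alpha\|x\|^2 .
$$
The same holds for $A^*$. The Cauchy–Schwarz inequality then gives (GSF) with $\gamma\le2K^2$.

If $-A$ generates a bounded holomorphic semigroup, then $\|(z+A)^{-1}\|\le M/|z|$ on $\mathbb C_+$ for some $M$. So
$$
\alpha\int_{\mathbb R}\|(\alpha+i\beta+A)^{-2}\|\,d\beta\le\pi M^2,\tag{9}
$$
and (GSF) holds. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

### Part 1: the Convergence Lemma

The norm convergence follows from Lemma 2 and (2). Taking $g=r$ gives $f_n(A)x\to f(A)x$ for $x\in D(A)$. This extends to all $x\in X$ because the $f_n(A)$ are uniformly bounded.

### Part 2: the Hille–Phillips calculus

For $t\ge0$ let $e_t(z)=e^{-tz}$. Then $\|e_t\|_{\mathcal B}\le2$ and $|e_t'|\le t$. By Lemma 2, $t\mapsto e_tr$ is continuous from $[0,\infty)$ to $\mathcal B$. Hence $T(t)=e_t(A)$ is a bounded $C_0$-semigroup.

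Let $f$ be the Laplace transform of a finite complex measure $\mu$ on $[0,\infty)$. Then $m_f(\alpha)\le\int te^{-\alpha t}\,d|\mu|(t)$, so $f\in\mathcal B$. Evaluation at points shows that $fr$ equals the Bochner integral $\int e_tr\,d\mu(t)$. Applying the calculus gives
$$
f(A)x=\int_{[0,\infty)} T(t)x\,d\mu(t)
$$
for $x$ in the range of $R$, and hence for all $x$. The choice $d\mu=e^{-t}dt$ shows that the generator of $T$ is $-A$. So the right side is the Hille–Phillips calculus of $A$.

For strictness, take $f(z)=e^{-z}(1+z)^{-i}$, a variant of an example in [3]. Since $|f'(z)|\le2e^{\pi/2}e^{-\operatorname{Re}z}$, we have $f\in\mathcal B$. Also
$$
f(z)+f'(z)=-ie^{-z}(1+z)^{-1-i}=c\int_1^\infty e^{-zt}(t-1)^ie^{1-t}\,dt,\qquad c=\frac{-i}{\Gamma(1+i)} .
$$
If $f$ were the Laplace transform of a finite measure $\mu$, this would be the transform of $(1-t)\,d\mu(t)$. Uniqueness of Laplace transforms would give $d|\mu|=|c|\,e^{1-t}(t-1)^{-1}dt$ on $(1,\infty)$. That measure has infinite mass, a contradiction.

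### Part 3: the holomorphic calculi

We recall the definitions from [6] and [9, §2.3]. Each involves a domain $\Omega$, a positively oriented contour $\Gamma$, and a class of *elementary* holomorphic functions $k$ on $\Omega$. The exponent $s>0$ below may depend on $k$.

* *Half-plane calculus.* Here $\Omega=\{\operatorname{Re}z>-\omega\}$ and $\Gamma=\{\operatorname{Re}z=-\delta\}$, with $0<\delta<\omega$. Elementary functions satisfy $k(z)=O(|z|^{-1-s})$ at infinity.
* *Sectorial calculus.* Here $\Omega=\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$ and $\Gamma=\partial\Sigma_\nu$, where $\nu<\theta\le\pi$ and $\nu$ exceeds the sectoriality angle of $A$. Thus $\|v(v-A)^{-1}\|\le M$ for all nonzero $v\notin\Sigma_\nu$. Elementary functions satisfy $|k(z)|\le C\min(|z|^s,|z|^{-s})$.

In both cases one sets
$$
k[A]=\frac1{2\pi i}\int_\Gamma k(w)(w-A)^{-1}\,dw .\tag{10}
$$
In the sectorial case the elementary class is enlarged by the span of $1$ and $r$, with $1[A]=I$ and $r[A]=R$. A function $F$ on $\Omega$ belongs to the calculus if there is $k$ such that $k$ and $kF$ are elementary and $k[A]$ is injective. Then $F[A]=k[A]^{-1}(kF)[A]$.

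The precise assertion of Part 3 is this: *if such an $F$ agrees on $\Omega\cap\mathbb C_+$ with some $f\in\mathcal B$, then $F[A]=f(A)$.*

We show that, for elementary $k$, the operators $k(A_\varepsilon)$ are uniformly bounded and converge strongly to $k[A]$. This suffices. Indeed, letting $\varepsilon\to0$ in the Riesz–Dunford identity $(kF)(A_\varepsilon)=k(A_\varepsilon)f(A_\varepsilon)$ then gives $(kF)[A]=k[A]f(A)$, by (3).

For $k=1$ and $k=r$, the convergence is a case of (3). For the other $k$, note that $\varphi_\varepsilon$ maps $\Sigma_\nu\cup\{0,\infty\}$ into $\Sigma_\nu$, because $\arg(z+\varepsilon)$ and $\arg(1+\varepsilon z)$ both lie between $0$ and $\arg z$. So in both cases $\sigma(A_\varepsilon)$ is a compact subset of $\Omega\cap\mathbb C_+$ surrounded by $\Gamma$. By Cauchy's theorem, $k(A_\varepsilon)$ is given by (10) with $A_\varepsilon$ in place of $A$. It remains to justify dominated convergence in that integral.

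In the half-plane case, $(w-A_\varepsilon)^{-1}=-r_{-w}(A_\varepsilon)$ for $w\in\Gamma$. This has norm at most $2\gamma/\delta$ by Lemma 1 and (2), and it converges strongly to $(w-A)^{-1}$ by (3).

In the sectorial case, let $0\neq w\in\Gamma$ and put $v=\varphi_\varepsilon^{-1}(w)=(w-\varepsilon)/(1-\varepsilon w)$. Then $v\neq0$, $v\notin\Sigma_\nu$, and
$$
(w-A_\varepsilon)^{-1}=\frac{v(v-A)^{-1}}{w-\varepsilon}+\frac{A(v-A)^{-1}}{\varepsilon^{-1}-w}.
$$
Both denominators have modulus at least $|\operatorname{Im}w|=|w|\sin\nu$. So this operator has norm at most $(2M+1)/(|w|\sin\nu)$, and it tends to $(w-A)^{-1}$ as $\varepsilon\to0$. Dominated convergence therefore applies in both cases.

### Part 4: spectra

Let $\mathfrak A$ be a maximal commutative subalgebra of $L(X)$ containing all the $f(A)$. It is closed and inverse-closed. Hence the spectrum of any $S\in\mathfrak A$ is the set of values $\chi(S)$, where $\chi$ runs over the characters of $\mathfrak A$.

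Since $\sigma(R)=r(\tilde\sigma(A))$, each $\chi$ determines a point $\lambda\in\tilde\sigma(A)$ by $\chi(R)=r(\lambda)$, and every point of $\tilde\sigma(A)$ arises in this way. The resolvent identity gives $\chi(r_\mu(A))=r_\mu(\lambda)$ for all $\mu\in\mathbb C_+$. By Corollary 3,
$$
\chi(f(A))=f(\lambda)\tag{11}
$$
for every $f\in\mathcal B_{00}$. This proves the spectral mapping theorem for $\mathcal B_{00}$.

Now let $f\in\mathcal B$. If $\lambda\ne\infty$, apply (11) to $fr$ and divide by $r(\lambda)$. This gives (11) for $f$, and hence $f(\sigma(A))\subset\sigma(f(A))$.

Suppose that $\lambda=\infty$ and the semigroup is bounded holomorphic. By (9), the operator integral corresponding to (1) converges in the norm of $\mathfrak A$. Since $\chi$ annihilates its integrand, $\chi(f(A))=f(\infty)$. So in the holomorphic case (11) holds for every $\chi$, and $\sigma(f(A))=f(\tilde\sigma(A))$.

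Finally, let $x_n\in D(A)$ be unit vectors with $(A-\lambda)x_n\to0$. Then $(g(A)-g(\lambda))x_n\to0$ for $g=r_\mu$, and hence for all $g\in\mathcal B_{00}$ by Corollary 3. Thus, for $f\in\mathcal B$,
$$
r(\lambda)f(A)x_n=(fr)(A)x_n+o(1)=r(\lambda)f(\lambda)x_n+o(1).
$$
So $(f(A)-f(\lambda))x_n\to0$. Constant sequences give the statement for eigenvectors, and the same argument applies to $A^*$ and $f(A)^*$. ∎

## 6. Three remarks

1. Taking $X=\mathbb C$ and $A=z\in\overline{\mathbb C}_+$ in (1) and (3) gives the reproducing formula for $\mathcal B$ of [1, Proposition 2.20].

2. Let $\kappa(z)=(1-z)/(1+z)$. Then $\kappa\circ\varphi_\varepsilon=\frac{1-\varepsilon}{1+\varepsilon}\,\kappa$. If $f=\sum c_j\kappa^j\in\mathcal B$ and $V=(1-A)(1+A)^{-1}$, formula (3) reads
$$
f(A)x=\lim_{\rho\uparrow1}\sum_{j\ge0}c_j\rho^jV^jx .
$$
Thus the $\mathcal B$-calculus is Abel summation in the Cayley transform, the procedure that Sz.-Nagy and Foiaş used for contractions.

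3. The third optimality statement in the introduction of [2] says that a holomorphic function $f$ which multiplies $\{g\in\mathcal B:g(\infty)=0\}$ into itself belongs to $\mathcal B$. The short argument of [2] needs only the elementary facts in Section 3. By the closed graph theorem, the sequence $(nr_nf)$ is bounded in $\mathcal B$. It converges pointwise to $f$, so $f\in\mathcal B$.
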